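\documentclass[12pt]{amsart}

\usepackage[margin=1.25in]{geometry}
\usepackage{amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\trace}{\operatorname{tr}}

\begin{document}

\title[A short proof of pattern convergence]{A short proof of pattern convergence in the Abelian sandpile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pegden and Smart proved that the Abelian sandpile on a large square is filled by periodic patterns, outside a polynomially small fraction of sites. We give an elementary proof, starting from the same classification of patterns. It uses neither the scaling limit nor viscosity solutions. It consists of a rule for subdividing hexagons and two counts of the points where a paraboloid touches a lattice function.
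\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega=(0,1)^2$ and let $n$ be a positive integer. Among the functions $u:\Z^2\to\Z$ with
\begin{equation}\label{e.fde}
\begin{cases}
\Delta u\le 2 & \text{in } \Z^2\cap n\Omega,\\
u\ge 0 & \text{in } \Z^2\setminus n\Omega,
\end{cases}
\end{equation}
there is a smallest one, which we call $u_n$. Here $\Delta u(x)=\sum_{y\sim x}(u(y)-u(x))$. In sandpile terms, $\Delta u_n+1$ is the recurrent configuration on the square that is equivalent to one chip per site. Pictures of it show a fractal arrangement of regions, each carrying a periodic pattern crossed by a few thin defects.

Such regions were studied experimentally by Ostojic \cite{Ostojic} and by Dhar, Sadhu and Chandra \cite{DSC}. Pegden and Smart \cite{PS13} showed that sandpiles have a weak scaling limit, governed by an elliptic equation. With Levine, they classified the candidate patterns \cite{LPS17} and built piecewise quadratic solutions of that equation \cite{LPS16}. Sportiello \cite{Sportiello} proposed a related description of the sandpile identity on a square. The proof that the patterns really occur in $\Delta u_n$ is due to Pegden and Smart \cite{PS20}, and Melchionna \cite{Melchionna} adapted it to ellipses. Recently Kaiser \cite{Kaiser} found a macroscopic central region with no defects at all in the identity on even squares. His argument is specific to that region.

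Following \cite{PS20}, we say that a doubly periodic $p:\Z^2\to\Z$ \emph{$r$-matches} $s:\Z^2\to\Z$ at $x$ when there is a $y\in\Z^2$ with $s(x+z)=p(y+z)$ for every $z\in\Z^2$ of length at most $r$.

\begin{theorem}\label{t.main}
There exist disjoint open triangles $\Omega_1,\Omega_2,\ldots\subseteq\Omega$, doubly periodic functions $p_1,p_2,\ldots:\Z^2\to\Z$, and constants $L>1$ and $\delta>0$ with the following properties, for every $n\ge1$.
\begin{enumerate}
\item $|\Omega\setminus\bigcup_{k\le n}\Omega_k|\le n^{-\delta}$.
\item If $k\ge1$ and $1<r<n$, then the fraction of $\Z^2\cap n\Omega_k$ at which $p_k$ fails to $r$-match $\Delta u_n$ is at most $Lk^6\,n^{-1/125}\,r^{1/2}$.
\end{enumerate}
\end{theorem}

The main theorem of \cite{PS20} is this statement for open sets $\Omega_k$, with the bound $L^kn^{-\alpha/4}r^{1/2}$ and an unspecified $\alpha$. Since $Lk^6\le(64L)^k$, Theorem \ref{t.main} contains it, with $\alpha=4/125$. We do not address the conjectured rate $r/n$.

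We keep the three-part plan of \cite{PS20} and simplify each part.

The first part says that a recurrent function close to a suitable quadratic shows a pattern at most points. As in \cite{PS20}, we touch it with paraboloids, in the manner of Savin \cite{Savin}. Two local observations, Lemmas \ref{l.round} and \ref{l.descent}, come from that paper and are proved again here. The map from the vertex of a paraboloid to its contact point is not injective, and \cite{PS20} compensates with a covering argument. We instead shift the vertex by a multiple of the local slope, which gives a map that is exactly injective.

The second part supplies the quadratics. For this, \cite{PS20} describes a system of triangles that overwrite one another, and refers to \cite{LPS16,LPS17} for its properties. We use the same recursion for the vertices but group the triangles into hexagons. Nothing is then overwritten, and a bilinear identity and a winding number prove all that is needed.

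The third part is a rate of convergence. In \cite{PS20} it rests on the scaling limit, on doubling of variables for viscosity solutions, and on a quantitative theorem on sums from stochastic homogenization. We compare $u_n$ directly with a function made of finitely many quadratic pieces and count contact points. This is the elementary counting behind the discrete Alexandroff--Bakelman--Pucci inequality \cite{Lawler,KT}.

Two results are used without proof: the existence of the patterns (Proposition \ref{p.structure}), which is also the starting point of \cite{PS20}, and the Descartes relation \eqref{e.descartes}.

\section{Preliminaries}

\subsection{Notation}

We write $B_r(x)$ for the set of lattice points at Euclidean distance at most $r$ from $x$. The letter $C$ stands for a universal constant whose value may change. We identify $\R^2$ with $\C$.

A triangle $D\subseteq n\Omega$ has perimeter at most $4n$. Placing a unit square around each lattice point, we see that for $t\ge0$,
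\begin{equation}\label{e.count}
\begin{aligned}
\#(\Z^2\cap D)&\le |D|+8n,\\
\#\{x\in\Z^2: B_t(x)\subseteq D\}&\ge |D|-4n(t+1).
\end{aligned}
\end{equation}

\subsection{Recurrent functions}

The following is Dhar's criterion \cite{Dhar} for the configuration $\Delta v+1$.

\begin{definition}
A function $v:\Z^2\to\Z$ is \emph{recurrent} in $X\subseteq\Z^2$ when $\Delta v\le2$ in $X$ and no finite nonempty $Y\subseteq X$ satisfies $\Delta(v-\one_Y)\le2$ in $Y$.
\end{definition}

Taking $Y$ to be a point gives $\Delta v\ge-1$ in $X$. Lowering a function on a set cannot raise its Laplacian off that set. So, by minimality, $u_n$ is zero outside $n\Omega$ and recurrent in $\Z^2\cap n\Omega$.

\begin{lemma}\label{l.max}
Let $v$ and $v'$ be recurrent in a finite nonempty set $X$, and let $\partial X$ be the set of points outside $X$ with a neighbor in $X$. Then the maximum and the minimum of $v-v'$ over $X\cup\partial X$ are attained in $\partial X$.
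\end{lemma}

\begin{proof}
Suppose the set $Y$ of maximizers lies in $X$. The values are integers, so $v-\one_Y-v'$ is still maximal at each point of $Y$. Hence $\Delta(v-\one_Y)\le\Delta v'\le2$ in $Y$, which is impossible. For the minimum, exchange $v$ and $v'$.
\end{proof}

\subsection{Pattern classification}

Let $\B$ be the Apollonian packing of the strip $|\re z|\le1$ generated by its two boundary lines and the unit circle. We identify a circle of center $\zeta$ and curvature $c$ with the vector $(c,c\zeta)\in\R\times\C$, and the line $\re z=\pm1$ with $(0,\pm1)$. Every circle of $\B$ has $c\ge1$. By the extended Descartes theorem \cite{LMW}, the two members $\gamma,\gamma'$ of $\B$ tangent to three mutually tangent members $\gamma_1,\gamma_2,\gamma_3$ satisfy
\begin{equation}\label{e.descartes}
\gamma+\gamma'=2(\gamma_1+\gamma_2+\gamma_3).
\end{equation}
For $\zeta\in\C$ and $\beta\in\R$, the map $z\mapsto\frac12((1+\beta)z+\overline{\zeta z})$ has the symmetric matrix
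\[
A(\zeta,\beta)=\frac12\begin{bmatrix}1+\beta+\re\zeta&-\im\zeta\\-\im\zeta&1+\beta-\re\zeta\end{bmatrix}.
\]
The \emph{matrix of the circle} $(c,c\zeta)$ is $A(\zeta,1/c)$.

\begin{proposition}[\cite{LPS17}]\label{p.structure}
Take a circle of $\B$ with curvature $c$ and matrix $P$, and put $\Lambda=\{\lambda\in\Z^2:P\lambda\in\Z^2\}$. There are a function $o:\Z^2\to\Z$, called the odometer, and a closed topological disk $T$ made of $c$ unit lattice squares, with these properties.
\begin{enumerate}
\item The function $o$ is recurrent in $\Z^2$, and $o-q_0$ is $\Lambda$-periodic for some quadratic polynomial $q_0$ with Hessian $P$.
\item The tiles $T+\lambda$, $\lambda\in\Lambda$, tile the plane, and $\Delta o=2$ at the lattice points on their boundary curves.
\item For some basis $\lambda_1,\lambda_2$ of $\Lambda$, the six tiles $T+\lambda$ with
\[
\lambda\in\Nb=\{\pm\lambda_1,\pm\lambda_2,\pm(\lambda_1+\lambda_2)\}
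\]
meet $T$, and they include all the tiles adjacent to $T$ along a lattice edge.
\end{enumerate}
\end{proposition}

These facts come from Theorems 1.2 and 1.3 of \cite{LPS17} and the construction that proves them; see also the summaries in \cite[Section 2.4]{PS20} and \cite[Proposition 6]{Melchionna}. To pass from the conventions of \cite{LPS17} to ours, move the strip one unit to the left, reflect it in the real axis, and add $\frac12x_2(x_2+1)$ to the odometer. When $c=1$, the tile is a unit square and $\Delta o\equiv2$.

Put $d=\operatorname{diam}T$ and $K=\max\{1,\osc(o-q_0)\}$. The vectors in $\Nb$ have length at most $d$, and every point of the plane is within $d$ of $\Lambda$. Crude bounds will be enough:
\begin{equation}\label{e.crude}
\max\{2,c\}\le d^2,\qquad d\le2c,\qquad K\le c^2.
\end{equation}
The first two are clear. For the third, regard $\psi=o-q_0$ as a function on the connected graph $\Z^2/\Lambda$, which has $c$ vertices. We have $\Delta\psi\le2-\trace P\le1$. The sum of $\Delta\psi$ over a sublevel set equals the total increase of $\psi$ along the edges leaving that set. So $\psi$ changes by at most $c$ along any edge, and $\osc\psi\le c^2$.

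A \emph{translation} of $o$ is a function $o(x+y)+z\cdot x+k$ with $y,z\in\Z^2$ and $k\in\Z$. It satisfies Proposition \ref{p.structure} with the tile $T-y$. The next lemma, a version of one in \cite[Section 3]{PS20}, says how well translations approximate a given slope.

\begin{lemma}\label{l.round}
Every quadratic polynomial $q$ with Hessian $P$ can be written on $\Z^2$ as
\[
q(x)=\tilde o(x)+e\cdot x+\psi(x),
\]
where $\tilde o$ is a translation of $o$, the function $\psi$ is $\Lambda$-periodic with $\osc\psi\le K$, and
\[
|e\cdot\lambda|\le\tfrac23\quad\text{for }\lambda\in\Nb,\qquad |e|\le\frac{4d}{3c}\le3.
\]
\end{lemma}

\begin{proof}
Translating $o$ adds $Py+z$ to the linear coefficient of $q_0$. By its definition, $\Lambda$ is the dual of the lattice $P\Z^2+\Z^2$. So we may change $t=(e\cdot\lambda_1,e\cdot\lambda_2)$ by any element of $\Z^2$. Cut the $t$-plane into lattice triangles with sides $(1,0)$, $(0,1)$ and $(1,-1)$. These sides have length $1$ in the norm $\max\{|t_1|,|t_2|,|t_1+t_2|\}$. Each point of a triangle has a barycentric coordinate of at least $\frac13$, so it is within $\frac23$ of a vertex. This gives the first bound. The second follows from $|\lambda_i|\le d$ and $|\det(\lambda_1,\lambda_2)|=c$.
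\end{proof}

\section{Pattern Stability}

In this section the circle is fixed, together with the data of Proposition \ref{p.structure}.

\begin{theorem}\label{t.stability}
Let $v$ be recurrent in a finite set $X$, and suppose $|v-q|\le H$ in $X$ for a quadratic polynomial $q$ with Hessian $P$. Given $r\ge1$, put
\[
J=K+(r+d)d/c\qquad\text{and}\qquad\rho=45d\,\bigl(\sqrt{JH}+J\bigr).
\]
Call $x\in X$ good if $v$ agrees on $B_r(x)$ with a translation of $o$. Then there are at least as many good points as points $y\in\Z^2$ with $B_\rho(y)\subseteq X$.
\end{theorem}

We first show that any disagreement with an odometer forces $v$ to fall below it, by one unit per tile. This is the separation argument of \cite[Section 3]{PS20}. A minimum over a tile always refers to its lattice points.

\begin{lemma}\label{l.descent}
Let $\tilde o$ be a translation of $o$, let $T_0$ be one of its tiles, and let $v$ be recurrent in $\Z^2\cap T_0$. Suppose $f=v-\tilde o$ is not constant on $T_0$. Then there is a tile $T_1\in T_0+\Nb$ on which $f$ is not constant and $\min_{T_1}f\le\min_{T_0}f-1$.
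\end{lemma}

\begin{proof}
By Lemma \ref{l.max}, both extreme values of $f$ on $T_0$ occur on its boundary curve. This curve is a lattice cycle, so it contains a minimizer $x$ that has a neighbor with a larger value. Since $\Delta f(x)=\Delta v(x)-2\le0$, the point $x$ also has a neighbor $x'$ with $f(x')\le f(x)-1$. In particular $x'\notin T_0$.

Of the four unit squares at $x$, the two containing $x'$ are not in $T_0$, and at least one of the others is. So a square containing both $x$ and $x'$ shares a side with $T_0$. Let $T_1$ be the tile containing that square.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.stability}]
Put $w=v-q$, $N=500Jd^2$ and $s=r+4d$. Note that $J\ge1$ and, as $d^2\ge c$, that $s+d\le5Jd$. Fix $y$ with $B_\rho(y)\subseteq X$. We will assign a good point to $y$, and then recover $y$ from it.

Step 1. We touch $w$ from below. Let $x_0$ minimize
\[
\Phi(x)=w(x)+\frac{|x-y|^2}{2N}
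\]
over $X$. Comparing with $\Phi(y)$ gives $|x_0-y|\le2\sqrt{NH}\le45d\sqrt{JH}$, so $B_{30Jd}(x_0)\subseteq X$. Put $a=(y-x_0)/N$, and use Lemma \ref{l.round} to write $q+a\cdot x=\tilde o+e\cdot x+\psi$. Then
\begin{equation}\label{e.f}
f:=v-\tilde o=w-a\cdot x+e\cdot x+\psi,
\end{equation}
and the inequality $\Phi(x)\ge\Phi(x_0)$ yields
\begin{equation}\label{e.touch}
f(x)-f(x_0)\ge e\cdot(x-x_0)-K-\frac{|x-x_0|^2}{2N}\qquad\text{for }x\in X.
\end{equation}

Step 2. We show that $f$ is constant in $B_s(x_0)$. Otherwise some edge in $B_s(x_0)$ joins a point where $f=f(x_0)$ to a point where it differs. Let $T_0$ be a tile of $\tilde o$ containing this edge, and apply Lemma \ref{l.descent} $j=\lceil24J\rceil$ times. All the tiles met lie within $s+d+jd\le30Jd$ of $x_0$, so their lattice points are in $X$. The last tile contains a point $x$ with $f(x)\le f(x_0)-j$. This point is the sum of a point of $T_0$ and $j$ vectors from $\Nb$. Hence \eqref{e.touch} gives
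\[
-j\ \ge\ -\tfrac23j-\bigl(|e|(s+d)+K\bigr)-\frac{(30Jd)^2}{2N}\ \ge\ -\tfrac23j-7J-\tfrac9{10}J.
\]
This contradicts $j\ge24J$.

Step 3. We define the assignment. Put $b=a-e$. By Step 2 and \eqref{e.f},
\begin{equation}\label{e.slope}
w(x+\lambda)-w(x)=b\cdot\lambda\qquad\text{if }\lambda\in\Lambda\text{ and }x,x+\lambda\in B_s(x_0).
\end{equation}
So every $\lambda\in\Lambda$ with $|\lambda|\le3d$ satisfies
\[
0\le2N\bigl(\Phi(x_0+\lambda)-\Phi(x_0)\bigr)=|\lambda-Ne|^2-|Ne|^2.
\]
This forces $|Ne|\le2d$, since otherwise any $\lambda$ within $d$ of $2d\,e/|e|$ would violate it. Let
\[
y^*=y-[Nb],
\]
where $[\,\cdot\,]$ is a fixed rule for rounding to a nearest lattice point. Since $y-Nb=x_0+Ne$, we have $|y^*-x_0|\le2d+1\le3d$. Thus $B_r(y^*)\subseteq B_s(x_0)$, and $y^*$ is good by Step 2. Moreover, \eqref{e.slope} gives
\[
b\cdot\lambda_i=w(y^*+\lambda_i)-w(y^*)\qquad\text{for }i=1,2.
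\]
Therefore $y^*$ determines $b$, and with it $y=y^*+[Nb]$. The map $y\mapsto y^*$ is injective.
\end{proof}

\begin{remark}
For a fixed pattern, with $X=B_R(0)$ and $H=h^2$, the exceptional fraction is $O((h\sqrt r+r)/R)$. The local stability theorem of \cite{PS20} has $O(hr/R)$, and is stated with a constant independent of the pattern. Under its hypotheses, and with the bounds $d^2,K=O(c)$ used there, Theorem \ref{t.stability} gives such a constant when $r\ge c$. We claim no uniformity for smaller $r$, and Theorem \ref{t.main} needs none.
\end{remark}

\section{Explicit Solution}

We now build the piecewise quadratic functions with which $u_n$ will be compared. Put $\theta=23/27$.

\begin{theorem}\label{t.piecewise}
There is a family of disjoint open triangles in $\Omega$, called patches, each with a generation $g\ge0$ and a circle of $\B$, for which the following hold.
\begin{enumerate}
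\item There are between $4\cdot3^g$ and $12\cdot3^g$ patches of generation $g$. If the circle of such a patch has curvature $c$, then $c\le6^g$ and the patch has area $c\,9^{-g}/18$.
\item The patches of generation less than $m$ have total area at least $1-\theta^m$.
\item For each $m\ge0$ there is a $U_m\in C^{1,1}(\overline\Omega)$ that vanishes on $\partial\Omega$ and has $0\le\partial_i^2U_m\le1$ almost everywhere, for $i=1,2$. On each patch of generation less than $m$, the Hessian of $U_m$ is the matrix of the circle of that patch.
\end{enumerate}
\end{theorem}

We will construct a function $F$ through its graph, a surface made of triangles in $\C^2$, and obtain the gradient of $U_m$ from $\frac12(z+\overline{F(z)})$. The rule for the new vertices comes from \cite{LPS16} and \cite[Section 4]{PS20}. The identities linking areas to curvatures are close to those of Stange \cite{Stange} and Kocik \cite{Kocik}.

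For $E=(\xi,\eta)$ and $E'=(\xi',\eta')$ in $\C^2$, set
\[
\omega(E,E')=\Bigl(\im(\bar\xi\xi'),\ \tfrac i2(\eta\bar\xi'-\eta'\bar\xi)\Bigr),\qquad
\sigma(E,E')=\tfrac i2(\xi\eta'-\xi'\eta).
\]
Both forms are alternating. The first is real bilinear with $\omega(iE,iE')=\omega(E,E')$, and the second is complex bilinear. For an oriented triangle $\tau=[X,Y,Z]$, let $\omega(\tau)$ and $\sigma(\tau)$ be their values on $(Y-X,Z-X)$. These are unchanged by cyclic permutations of the vertices.

Suppose the projection of $\tau$ to the first coordinate has signed area $t/2\ne0$. Then $\tau$ is the graph of a real affine map, with linear part $z\mapsto\zeta z+\beta\bar z$ say, and substitution gives
\begin{equation}\label{e.read}
\omega(\tau)=t\,(1,\zeta),\qquad\sigma(\tau)=t\beta.
\end{equation}

\begin{definition}
A \emph{cell} is a triple $(Z_1,Z_2,Z_3)$ of points of $\C^2$. With indices modulo $3$, put
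\[
E_j=Z_{j+1}-Z_{j+2},\quad G_j=Z_j+iE_j,\quad M=\tfrac13(Z_1+Z_2+Z_3),\quad W_j=M+\tfrac i3E_j.
\]
The \emph{core} of the cell is $\tau_0=[Z_1,Z_2,Z_3]$, and its \emph{wings} are $\tau_j=[Z_{j+1},G_j,Z_{j+2}]$ for $j=1,2,3$. Its \emph{tips} are obtained by shrinking each wing $\tau_j$ toward $G_j$ with ratio $\frac23$. Its \emph{children} are the three cells $(Z_j,W_{j+2},W_{j+1})$.
\end{definition}

The core and wings together have as boundary the hexagon $Z_1G_3Z_2G_1Z_3G_2$, which we call the boundary of the cell. Note that $W_j$ is the centroid of $\tau_j$, and hence the midpoint of the base of its tip. See Figure \ref{f.cell}. We add boundaries as oriented polygonal chains, so a segment equals the sum of its pieces.

\begin{figure}[ht]
\begin{tikzpicture}[scale=2.4,font=\small]
\draw (90:1)--(150:.732)--(210:1)--(270:.732)--(330:1)--(30:.732)--cycle;
\draw[dashed] (90:1)--(210:1)--(330:1)--cycle;
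\node at (90:1.12) {$Z_1$}; \node at (210:1.14) {$Z_2$}; \node at (330:1.14) {$Z_3$};
\node at (270:.86) {$G_1$}; \node at (30:.88) {$G_2$}; \node at (150:.88) {$G_3$};
\node at (0,0) {$\tau_0$};
\begin{scope}[shift={(2.7,0)}]
\foreach \a in {0,120,240}{
\begin{scope}[rotate=\a]
\filldraw[fill=black!25] (-.577,-.577)--(0,-.732)--(.577,-.577)--cycle;
\draw (0,0)--(0,-.577);
\draw[dashed] (90:1)--(150:.577)--(30:.577)--cycle;
\end{scope}}
\draw (90:1)--(150:.732)--(210:1)--(270:.732)--(330:1)--(30:.732)--cycle;
\foreach \a in {30,150,270}{\fill (\a:.577) circle (.018);}
\node at (0,.13) {$M$};
\node at (90:1.12) {$Z_1$};
\end{scope}
\end{tikzpicture}
\caption{The projection of a cell (left) and of its tips and children (right). Cores are dashed, tips are shaded, and the dots are the points $W_j$.}
\label{f.cell}
\end{figure}

\begin{lemma}\label{l.cell}
The boundary of a cell is the sum of the boundaries of its tips and its children. We have $\sigma(\tau_j)=-\sigma(\tau_0)$ for $j=1,2,3$. Write $\omega_j=\omega(\tau_j)$, and use primes for the child $(Z_1,W_3,W_2)$. Then $\tau_2'\subseteq\tau_2$, $\tau_3'\subseteq\tau_3$, $9\sigma(\tau_0')=\sigma(\tau_0)$, and
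\[
9(\omega_0',\omega_1',\omega_2',\omega_3')=\bigl(2(\omega_0+\omega_2+\omega_3)-\omega_1,\ \omega_0,\ \omega_2,\ \omega_3\bigr).
\]
The other children are described by shifting the indices cyclically.
\end{lemma}

\begin{proof}
We have $3(W_k-Z_1)=E_2-E_3+iE_k$. Substituting this into the definition of $G_j'$ gives
\begin{align*}
G_1'&=M,\\
3(G_2'-Z_1)&=iE_2-E_3=G_2-Z_1,\\
3(G_3'-Z_1)&=E_2+iE_3=G_3-Z_1.
\end{align*}
So the child has boundary $Z_1G_3'W_3MW_2G_2'$, where $G_2'$ and $G_3'$ are vertices of tips. In the sum over children and tips, the segments $MW_j$ and the bases of the tips cancel. What remains is the boundary of the cell.

For $k=2,3$, the wing $\tau_k'$ has as vertices $Z_1$, the centroid of $\tau_k$, and the point one third of the way from $Z_1$ to $G_k$. It therefore lies in $\tau_k$, with the same orientation and one ninth of the values of $\omega$ and $\sigma$. Also $\tau_1'=[M,W_2,W_3]$, so $9\omega_1'=\omega(iE_2,iE_3)=\omega_0$.

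Let $\nu(E)=\omega(E,iE)$, a real quadratic form with $\nu(iE)=\nu(E)$. The edges of $\tau_j$ issuing from $Z_{j+1}$ are $E_{j+2}+iE_j$ and $-E_j$. Hence
\[
\omega_j=\nu(E_j)-\omega_0\qquad\text{and}\qquad\sigma(\tau_j)=-\sigma(\tau_0).
\]
These identities also hold for the child, which gives the claim about $\sigma(\tau_0')$. Finally, $3E_1'=i(E_3-E_2)$ and $E_2+E_3=-E_1$. By the parallelogram law,
\begin{align*}
9\omega_0'=\nu(E_3-E_2)-\omega_0&=2\nu(E_2)+2\nu(E_3)-\nu(E_1)-\omega_0\\
&=2(\omega_0+\omega_2+\omega_3)-\omega_1.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.piecewise}]
We work in $S=[-1,1]^2$ and rescale at the end.

Step 1. We choose the initial cells. Take
\[
Z_1=(1,1),\qquad Z_2=(1+i,-1+i),\qquad Z_3=(i,-i).
\]
Then $G_1=(1+i,-1-i)$, $G_2=(0,0)$ and $G_3=(1+i,1+i)$. We find $\sigma(\tau_0)=-1$ and
\[
\omega_0=(1,2i),\qquad\omega_1=(0,-1),\qquad\omega_2=(1,0),\qquad\omega_3=(0,1).
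\]
These are four mutually tangent members of $\B$. The wings $\tau_3$ and $\tau_1$ project into the right and top sides of $S$. At the points $(z,\phi)=Z_1,G_3,Z_2,G_1,Z_3$, the vector $\frac12(z+\bar\phi)$ equals $1,1,0,i,i$. So on each of these two wings it is normal to the corresponding side.

Generation $0$ consists of this cell and its three images under the powers of $(z,\phi)\mapsto(iz,-i\phi)$. This map rotates both $z$ and $\frac12(z+\bar\phi)$ by a right angle. It preserves $\sigma$ and negates the second component of $\omega$, which is a symmetry of $\B$. It also fixes $G_2$ and sends $Z_1$ to $Z_3$. Let $\Sigma$ be the union of the eight wings that project into $\partial S$. The sum of the boundaries of the four cells is then supported in $\Sigma$, and it projects to the positively oriented boundary of $S$.

Step 2. We attach circles. Generation $g+1$ consists of the children of the cells of generation $g$. By Lemma \ref{l.cell}, \eqref{e.descartes} and induction, a cell of generation $g$ has $\sigma(\tau_0)=-9^{-g}$ and $\omega_j=9^{-g}\gamma_j$, where $\gamma_0,\dots,\gamma_3\in\B$ are mutually tangent. The same induction shows that their curvatures satisfy
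\begin{equation}\label{e.curv}
\max\{1,c_1,c_2,c_3\}\le c_0\le\min\{6^g,\,2(c_1+c_2+c_3)\}.
\end{equation}
We attach $\gamma_j$ to $\tau_j$ and to its tip. A core is never attached to a line, so neither is a wing $\tau_1'$. Since $\tau_2'\subseteq\tau_2$ and $\tau_3'\subseteq\tau_3$, every wing or tip attached to a line lies in $\Sigma$.

Each remaining triangle is attached to a circle $(c,c\zeta)$. By \eqref{e.read}, its projection is positively oriented, and it is the graph of an affine map with linear part $\zeta z\pm\bar z/c$. The sign is minus for cores and plus for wings and tips.

Step 3. We glue. Fix $m$. Take the cores and wings of generation $m$ and the tips of all earlier generations, omitting those attached to lines. By Lemma \ref{l.cell} and Steps 1 and 2, the sum of their boundaries is supported in $\Sigma$ and projects to the boundary of $S$. Taking winding numbers, almost every point of $S$ lies in exactly one of the projected triangles, and almost every other point lies in none. Thus the projections tile $S$.

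Over the interior of $S$ the boundaries cancel in $\C^2$. So the affine maps of two triangles agree along any segment shared by their projections. They therefore define a continuous piecewise affine function $F:S\to\C$, whose graph over $\partial S$ lies in $\Sigma$.

The vector field $\frac12(z+\overline{F(z)})$ is Lipschitz, and on each triangle its derivative is the symmetric matrix $A(\zeta,\pm1/c)$. Hence it is the gradient of some $U\in C^{1,1}(S)$. It is normal to $\partial S$, so we may take $U=0$ there. The circles lie in the strip, so $|\re\zeta|+1/c\le1$, and the diagonal entries of $A(\zeta,\pm1/c)$ lie in $[0,1]$. Now put $U_m(x)=\frac14U(2x-(1,1))$. Let the patches be the interiors of the projected tips attached to circles, moved into $\Omega$ by the same change of variables. This proves disjointness and (3).

Step 4. We count. There are $4\cdot3^g$ cells of generation $g$, and by \eqref{e.curv} each yields between one and three patches. After rescaling, the core and wings of such a cell have total area $9^{-g}(c_0+c_1+c_2+c_3)/8$. Its $j$th tip has area $\frac49\cdot9^{-g}c_j/8$. This proves (1). By \eqref{e.curv} again, the tips take up at least $\frac49\cdot\frac13=1-\theta$ of the area of the cell. So the cells of generation $m$ have total area at most $\theta^m$, which is (2).
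\end{proof}

\section{Quantitative Convergence}

We compare $u_n$ with $U_m$, for $m$ of order $\log n$. A large error would produce many points where a paraboloid touches it. Lemma \ref{l.max} keeps these points out of the bulk of every patch, and there is too little room for them elsewhere.

\begin{theorem}\label{t.convergence}
If $m\ge0$ and $n\ge128^{m+1}$, then
\[
|u_n(x)-n^2U_m(x/n)|\le3\theta^{m/2}n^2\qquad\text{for all }x\in\Z^2\cap n\overline\Omega.
\]
\end{theorem}

\begin{proof}
Put $U(x)=n^2U_m(x/n)$ and $N=\theta^{-m/2}/3$. If the claim fails, then $w=\pm(u_n-U)$ has $\min w<-n^2/N$ for one choice of sign. The function $w$ vanishes on the boundary of the square. At interior lattice points, Theorem \ref{t.piecewise}(3) gives $0\le\Delta U\le2$ for the lattice Laplacian. Since $-1\le\Delta u_n\le2$, we have $\Delta w\le3$ there.

For each real point $y\in n\Omega$, choose a minimizer $x_0$ of $w(x)-|x-y|^2/(2N)$ over $\Z^2\cap n\overline\Omega$, and call it a \emph{contact point}. The minimum is less than $-n^2/N$, while the boundary values are at least $-n^2/N$. So $x_0\in n\Omega$. With $a=(x_0-y)/N$, minimality reads
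\begin{equation}\label{e.convex}
w(x)-w(x_0)\ge a\cdot(x-x_0)+\frac{|x-x_0|^2}{2N}.
\end{equation}

Step 1. There are at least $4\theta^mn^2$ contact points. Apply \eqref{e.convex} at the neighbors $x_0\pm\mathbf e_i$ to get
\[
w(x_0)-w(x_0-\mathbf e_i)\le a_i\le w(x_0+\mathbf e_i)-w(x_0).
\]
The lengths of these two intervals add up to $\Delta w(x_0)\le3$. So the points $y$ leading to a given $x_0$ lie in a rectangle of area at most $(3N/2)^2=\theta^{-m}/4$. These rectangles cover $n\Omega$, and the claim follows.

Step 2. Put $R=6N+36^m$, so that $R\le3\cdot36^m$. Call a lattice point $x$ \emph{deep} if $B_{R+1}(x)\subseteq nD$ for some patch $D$ of generation less than $m$. We show that no contact point is deep.

Suppose $x_0$ is. In $nD$, the function $U$ is a quadratic polynomial whose Hessian is the matrix of the circle of $D$, and $K\le36^m$ for this circle by \eqref{e.crude}. Use Lemma \ref{l.round} to write $U\pm a\cdot x=\tilde o+e\cdot x+\psi$ there. Then
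\[
f:=\pm(u_n-\tilde o)=w-a\cdot x\pm(e\cdot x+\psi).
\]
For $x\in B_{R+1}(x_0)$ with $t=|x-x_0|>R$, inequality \eqref{e.convex} gives
\[
f(x)-f(x_0)\ge\frac{t^2}{2N}-3t-K=\frac t{2N}(t-6N)-K>0.
\]
This contradicts Lemma \ref{l.max} in $B_R(x_0)$.

Step 3. At most $6\cdot3^m$ patches have generation less than $m$. By \eqref{e.count} and Theorem \ref{t.piecewise}(2), the number of points of $\Z^2\cap n\Omega$ that are not deep is at most
\[
\theta^mn^2+6\cdot3^m\cdot4n(R+2)\le\theta^mn^2+120\cdot108^mn\le2\theta^mn^2.
\]
The last inequality uses $n\ge128^{m+1}$ and $108/128\le\theta$. This is incompatible with Steps 1 and 2.
\end{proof}

\section{Convergence of Patterns}

It remains to apply Theorem \ref{t.stability} in each patch, with the error supplied by Theorem \ref{t.convergence}.

\begin{proof}[Proof of Theorem \ref{t.main}]
List the patches as $\Omega_1,\Omega_2,\ldots$ in order of generation. Let $p_k=\Delta o$, where $o$ is the odometer of the circle of $\Omega_k$.

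The first $6\cdot3^m$ patches include all those of generation less than $m$. So the area not covered by the first $n$ patches is at most $Cn^{-\log_3(1/\theta)}$. It is also at most $1-|\Omega_1|<1$. Together these bounds give (1), for a small enough $\delta>0$.

For (2), let $\Omega_k$ have generation $g$ and curvature $c\le6^g$. Theorem \ref{t.piecewise}(1) shows that $k\ge3^g$. Define $m$ by $128^{m+1}\le n<128^{m+2}$. If $m\le g$, then $n^{1/125}\le C3^g\le Ck$, and (2) holds trivially once $L$ is large. So assume $m>g$.

By Theorem \ref{t.convergence}, on $X=\Z^2\cap n\Omega_k$ the function $u_n$ is within $H=3\theta^{m/2}n^2$ of a quadratic polynomial whose Hessian is the matrix of the circle of $\Omega_k$. Since $(27/23)^{125}>128^4$, we have $\sqrt H\le Cn^{1-1/125}$. Apply Theorem \ref{t.stability} with radius $r+1$, so that $p_k$ $r$-matches $\Delta u_n$ at every good point. By \eqref{e.crude} we have $J\le Cc^2r$. As $r<n$, it follows that
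\[
\rho\le C\bigl(c^2\sqrt{rH}+c^3r\bigr)\le Cc^3r^{1/2}n^{1-1/125}.
\]
By \eqref{e.count}, the set $X$ has at most $n^2|\Omega_k|+8n$ points, and at least $n^2|\Omega_k|-4n(\rho+1)$ of them are good. The fraction that are not good is therefore at most
\[
\frac{4(\rho+3)}{n|\Omega_k|}\le Cc^2\,9^g\,n^{-1/125}r^{1/2}\le Ck^6\,n^{-1/125}r^{1/2},
\]
where we used $|\Omega_k|=c\,9^{-g}/18$ and $c^29^g\le324^g\le k^6$.
\end{proof}

\end{document}
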